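\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\dds}{dd^{\#}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Which super currents are tropical cycles?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, in every co-dimension $p$, the effective tropical cycles are exactly the closed, positive super currents with integral normal vectors whose support has vanishing $(n-p+1)$-dimensional Hausdorff measure. We also characterize cycles with weights of both signs, and finite cycles. The condition on the support can be replaced by a bound on its topological dimension if and only if $p=1$ or $p=n$. Finally we remove the lattice: a closed, positive super current is polyhedral if and only if its generic Lelong numbers locally form a well-ordered set of positive numbers.
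\end{abstract}

\maketitle
\tableofcontents{}

An analytic variety can be recognized from its current of integration. King \cite{King} proved that a closed, positive, integer rectifiable current is an effective analytic cycle, and this was extended to cycles with signs in \cite{HS,Alexander}. By a theorem of Harvey and King \cite{HK}, a closed, positive current whose Lelong numbers are bounded away from zero on its support is a positive combination of analytic varieties. Lagerberg \cite{Lagerberg} introduced super currents on $\R^{n}$ as a real counterpart of this theory. His main theorem identifies tropical hypersurfaces with the closed, positive $(1,1)$-currents that have integral normal vectors and a support of dimension $n-1$. The last condition means there that the support consists of finitely many smooth pieces. Under the same kind of hypothesis he shows that the support of a product $\dds f_{1}\wedge\dots\wedge\dds f_{p}$ is piecewise affine. Tropical cycles of all co-dimensions have since been studied as currents, see \cite{Gubler,Mihatsch,BGJK}. The characterizations that we know of, such as \cite[Section 3]{Gubler} and \cite[Proposition 4.6]{Babaee}, start from a support which is already polyhedral.

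In this paper we assume no regularity of the support. We prove that a closed $(p,p)$-current is a tropical cycle if and only if its normal vectors are integral, its support is a null set for $\HH^{n-p+1}$, and it is locally a difference of closed, weakly positive currents (Theorem \ref{thm:tropical}). Positive currents correspond to effective cycles, and finite cycles are singled out by the growth of their mass. One would like to assume only that the support has topological dimension $n-p$. This is enough for $p=1$ and $p=n$, and we show that it fails for every other $p$ (Theorem \ref{thm:topological}).

We then drop the integrality. Theorem \ref{thm:polyhedral} says that a closed, weakly positive current is a locally finite polyhedral complex, with arbitrary real slopes and weights, exactly when its generic Lelong numbers are positive and locally contain no strictly decreasing sequence. So it is enough to control the lengths of the normal vectors, and nothing need be known about their directions or about the support. For currents of dimension one with a discrete set of multiplicities, this is a theorem of Allard and Almgren \cite{AA} on stationary varifolds.

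Both characterizations rest on the fact that a closed, positive super current satisfies a monotonicity formula for \emph{every} inner product on $\R^{n}$. By letting the inner product degenerate we obtain pointwise control of the tangent planes.

\section{Closed super currents and their normal vectors}

Throughout, $\Omega\subset\R^{n}$ is open, $1\leq p\leq n$ and $m=n-p$. We use the notation of \cite{Lagerberg}. By a \emph{current} we mean a symmetric $(p,p)$ super current $T$ on $\Omega$ whose coefficients are measures; the last condition is automatic for positive currents. Its total variation is written $|T|$. For constant $m$-forms $a,b$ on $\R^{n}$ we define a measure $T(a,b)$ by
\[
\int\varphi\,T(a,b)=\left\langle T,(-1)^{m(m-1)/2}\varphi\,a\wedge J(b)\right\rangle .
\]
Symmetry says that $T(a,b)=T(b,a)$, and $T$ is \emph{weakly positive} if $T(a,a)\geq0$ for all decomposable $a$. Positive currents are weakly positive. For fixed $b$, the rule $\varphi a\mapsto\int\varphi\,T(a,b)$ defines an ordinary $m$-dimensional current $T_{b}$, and $T$ is \emph{closed} if every $T_{b}$ is a cycle. We write $T_{z,r}$ for the current obtained by pushing the measures $T(a,b)$ forward under $x\mapsto(x-z)/r$ and dividing by $r^{m}$.

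Let $T$ be closed, and let $c$ be a smooth $p$-chain in $\Omega$, with integer coefficients, whose boundary avoids $\Supp T$. View $T_{b}$ as a closed $p$-form with measure coefficients. All its regularizations by kernels of small enough support have the same integral over $c$. We write this number as $\langle b,u(T,c)\rangle$, where $u(T,c)\in\bigwedge^{m}\R^{n}$.

\begin{defn}
The elements $u(T,c)$ are the \emph{normal vectors} of $T$. They are \emph{integral} if they all lie in $\bigwedge^{m}\Z^{n}$.
\end{defn}

If $T=\dds f$ and $c$ is a path from $x$ to $y$, then $u(T,c)$ corresponds to $\nabla f(y)-\nabla f(x)$ under $\bigwedge^{n-1}\R^{n}\simeq\R^{n}$. For a path crossing one facet, this is the normal vector of \cite{Lagerberg}. By Stokes' theorem, $u(T,c)$ vanishes if $c$ is a boundary, and it does not change when $c$ is deformed with $\partial c$ avoiding $\Supp T$. It is unchanged when $T$ and $c$ are rescaled together. It is also continuous under weak convergence of currents whose supports avoid a fixed neighbourhood of $\partial c$.

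\begin{defn}
A current $T$ is \emph{rectifiable} if
\[
T(a,b)=\lambda\,\langle a,t\rangle\langle b,t\rangle\,\HH^{m}|_{M},
\]
where $M$ is a countably $m$-rectifiable set with unit tangent $m$-vector $t$, and the \emph{multiplicity} $\lambda$ is a nowhere vanishing function on $M$. It is \emph{integer rectifiable} if moreover $\lambda t\in\bigwedge^{m}\Z^{n}$ almost everywhere. When $\lambda=1$ we write $T=[M]$.

A closed current is \emph{polyhedral} if it is locally a finite real combination of currents $[\sigma]$, where the $\sigma$ are convex polyhedra of dimension $m$. It is \emph{finite} if one such combination represents it everywhere. A \emph{tropical cycle} is a polyhedral, integer rectifiable current. It is \emph{effective} if $\lambda>0$.
\end{defn}

This is the usual notion of a tropical cycle. On each cell, $\lambda t$ is an integer weight times a primitive $m$-vector, and closedness is the balancing condition \cite[Section 3]{Gubler}. If $T$ is closed and rectifiable, slicing gives
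\begin{equation}
u(T,c)=\sum_{x\in c\cap M}\lambda(x)t(x)\label{eq:slice}
\end{equation}
for almost every translate $c$ of a flat $p$-disc such that $\partial c$ avoids $\Supp T$. Here $t(x)$ is oriented so as to cross $c$ positively.

We shall use White's rectifiable slices theorem \cite{White}: a real flat $m$-chain of finite mass in $\R^{n}$ is rectifiable if, for almost every $p$-plane parallel to a coordinate plane, its slice is a countable sum of point masses. After multiplication by a cut-off function, this applies to the cycles $T_{b}$.

\begin{lem}\label{lem:rect}
Let $T$ be a closed current with support $A$.

1) If $\HH^{m}|_{A}$ is locally finite, then $T$ is rectifiable.

2) Suppose that almost every $p$-plane parallel to a coordinate plane meets $A$ in a totally disconnected set, as is the case when $\HH^{m+1}(A)=0$. If the normal vectors of $T$ are integral, then $T$ is integer rectifiable.
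\end{lem}

\begin{proof}
Split the coordinates in any way as $\R^{m}\times\R^{p}$, and let $A_{y}$ be the fibre of $A$ over $y\in\R^{m}$. By Eilenberg's inequality \cite[2.10.25]{Federer}, almost every $A_{y}$ is locally finite in case 1). If $\HH^{m+1}(A)=0$, the same inequality shows that almost every $A_{y}$ is $\HH^{1}$-null, hence totally disconnected.

In case 2), let $b$ have integer coefficients, and let $\mu_{y}$ be the slice of $T_{b}$, a measure on $A_{y}$. Let $D$ be a finite union of dyadic cubes in $\R^{p}$. For almost every $y$ such that $u(T,\{y\}\times D)$ is defined, we have $\mu_{y}(D)=\pm\langle b,u(T,\{y\}\times D)\rangle\in\Z$. There are countably many $D$, so for almost every $y$ the measure $\mu_{y}$ takes integer values on all compact, relatively open subsets of $A_{y}$. These sets form a base of $A_{y}$. Hence every point has integer mass, and the atoms are locally finite. The rest of $\mu_{y}$ takes integer values of modulus less than one on small compact open sets, so it vanishes.

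In both cases White's theorem gives $T(a,b)=\langle a,t\rangle\langle b,s\rangle\HH^{m}|_{M}$, for a rectifiable set $M$ and an $m$-vector field $s$. In case 2), $s\in\bigwedge^{m}\Z^{n}$ almost everywhere, since the slices have the multiplicities $\pm\langle b,s\rangle$. Symmetry forces $s=\lambda t$.
\end{proof}

\begin{lem}\label{lem:invariance}
Let $T$ be closed and rectifiable.

1) If $v\in\R^{n}$ and $v\wedge t=0$ almost everywhere in an open set, then $\partial_{v}T=0$ there. If $\Omega=\R^{n}$ and $x\wedge t(x)=0$ almost everywhere, then $T$ is a \emph{cone}, that is, $T_{0,r}=T$ for all $r>0$.

2) Suppose that $\Omega$ is convex and that $\Supp T$ lies in finitely many affine $m$-planes. Take a finite hyperplane arrangement in which each of these planes is an intersection of hyperplanes. Then $T$ is a linear combination of the $m$-dimensional cells of the arrangement.
\end{lem}

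\begin{proof}
Let $X$ be a smooth vector field with $X\wedge t=0$, and let $\eta$ be a test form. Then $T_{b}(d(X\lrcorner\eta))=0$ by closedness, and $T_{b}(X\lrcorner d\eta)=0$ by tangency. By Cartan's formula $T_{b}$ is invariant under the flow of $X$, which proves 1). In 2), $t$ is constant on each open $m$-cell, so by 1) the multiplicity is constant there too. The cells of lower dimension carry no mass.
\end{proof}

\section{Lelong numbers and tangent planes}

In this section $m\geq1$, and $S$ is a closed, weakly positive current. Put
\[
\Theta_{S}=\sum_{|I|=m}S(dx_{I},dx_{I}),\qquad E_{S}(w)=\sum_{|K|=m+1}S(w\lrcorner dx_{K},w\lrcorner dx_{K}).
\]
Both are traces, so they are the same in all orthonormal coordinates. The first is the trace measure. Since $w\lrcorner dx_{K}$ is decomposable, the second is a non-negative quadratic form in $w$ with values in measures, and we may let $w$ be a continuous vector field. Note that $E_{S}(e_{1})=\sum_{1\notin I}S(dx_{I},dx_{I})$. If $S$ is rectifiable, then $\Theta_{S}=\lambda\HH^{m}|_{M}$ and $E_{S}(w)=|w\wedge t|^{2}\Theta_{S}$. Here $|w\wedge t|$ is the distance from $w$ to the tangent plane.

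The monotonicity formula (\cite[Section 3]{Lagerberg}, \cite[Section 6]{Berndtsson}) reads
\begin{equation}
\frac{\Theta_{S}(B(0,R))}{R^{m}}-\frac{\Theta_{S}(B(0,r))}{r^{m}}=\int_{r\leq|x|<R}\frac{E_{S}(x)}{|x|^{m+2}},\label{eq:mono}
\end{equation}
the integrand being $S\wedge(\dds|x|)^{m}/m!$. Thus the Lelong number
\[
\nu_{x}(S)=\lim_{r\rightarrow0}\frac{\Theta_{S}(B(x,r))}{Vol(B^{m})\,r^{m}}
\]
exists, and it is upper semicontinuous in the pair $(x,S)$.

If $T$ is rectifiable, we call $z\in M$ \emph{typical} if $T_{z,r}\rightarrow\lambda(z)[P]$ as $r\rightarrow0$, where $P$ is the plane of $t(z)$. Almost every point of $M$ is typical. We say that $S$ \emph{dominates} $T$ if $|T(a,a)|\leq S(a,a)$ for all decomposable $a$. In that case $|\lambda(z)|\leq\nu_{z}(S)$ at typical points, with equality if $S=T$.

Closedness and positivity do not involve the inner product, so all of this holds for any inner product. We now use a very eccentric one, in the spirit of the directional and generalized Lelong numbers of Kiselman and Demailly (see \cite[Chapter III]{Demailly}).

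\begin{prop}\label{pro:tilt}
Let $S$ dominate a rectifiable current $T$ on $B(z,2)$, where $z$ is typical for $T$, and let $\Theta_{S}(B(z,2))\leq K$. Let $v$ be a unit vector and put $w(x)=v+\kappa(x-z)$, where $\kappa$ is $0$ or $1$. Then, for $0<\epsilon<1$,
\[
|\lambda(z)|\,|v\wedge t(z)|\leq C_{n}\Big(K\epsilon+\epsilon^{-m}\int_{B(z,1/2)}E_{S}(w)\Big).
\]
\end{prop}

\begin{proof}
Assume that $z=0$ and $v=e_{1}$, and write $x=(x_{1},x')$. Consider the norm $|x|_{\epsilon}^{2}=\epsilon^{2}x_{1}^{2}+|x'|^{2}$. The corresponding trace measure is
\[
\Theta^{\epsilon}=\epsilon^{2}\sum_{1\in I}S(dx_{I},dx_{I})+\sum_{1\notin I}S(dx_{I},dx_{I})\leq\epsilon^{2}\Theta_{S}+E_{S}(e_{1}).
\]
For this norm the trace measure of $[P]$ is $|t|_{\epsilon}^{2}\HH^{m}|_{P}$, and the unit ball of $P$ has $\HH^{m}$-measure $Vol(B^{m})/|t|_{\epsilon}$. By domination, the new Lelong number of $S$ at $0$ is therefore at least $|\lambda(0)||t(0)|_{\epsilon}\geq|\lambda(0)||e_{1}\wedge t(0)|$. With $U=\{|x|_{\epsilon}<\epsilon/2\}\subset B(0,1/2)$, monotonicity gives
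\[
|\lambda(0)|\,|e_{1}\wedge t(0)|\leq C_{n}\epsilon^{-m}\Theta^{\epsilon}(U).
\]
On $U$ we have $e_{1}=(w-\kappa x')/(1+\kappa x_{1})$, with $|x_{1}|<1/2$ and $|x'|<\epsilon/2$. Hence $E_{S}(e_{1})\leq8E_{S}(w)+2\epsilon^{2}\Theta_{S}$ there. Finally, $U$ is covered by $C/\epsilon$ Euclidean balls of radius $\epsilon$ centred on its axis. Each has mass at most $K\epsilon^{m}$, by \eqref{eq:mono}. Thus $\Theta^{\epsilon}(U)\leq8\int_{U}E_{S}(w)+3CK\epsilon^{m+1}$.
\end{proof}

\begin{cor}\label{cor:tilt}
1) Let $S$ dominate a rectifiable current $T$ near $0$. Then
\[
|\lambda(z)|\,|z\wedge t(z)|=o(|z|)
\]
as $z\rightarrow0$ through typical points. If $S$ dominates $T$ on $\R^{n}$ and $\Theta_{S}(B(0,R))=O(R^{m})$, the same holds as $|z|\rightarrow\infty$.

2) Let $T_{k}$ be closed, weakly positive, rectifiable currents which converge weakly to $S$, and suppose that $E_{S}(v)=0$ on an open set. Then $\lambda_{k}|v\wedge t_{k}|\rightarrow0$, uniformly over the typical points in any compact subset of it.
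\end{cor}

\begin{proof}
For 1), apply the proposition to $S_{0,|z|}$ at the point $v=z/|z|$, with $w(x)=x$. The masses are bounded. The integral tends to zero by \eqref{eq:mono}, since the mass ratio has a finite limit. Now let $\epsilon\rightarrow0$. For 2), apply the proposition at a fixed small scale, with $\kappa=0$, and use that $E_{T_{k}}(v)\rightarrow0$ weakly.
\end{proof}

\section{Tropical cycles}

We can now extend Lagerberg's correspondence.

\begin{thm}\label{thm:tropical}
For a closed $(p,p)$-current $T$ on $\Omega$, the following are equivalent.

a) $T$ is a tropical cycle.

b) $T$ is locally a difference of two closed, weakly positive currents, its normal vectors are integral, and $\HH^{n-p+1}(\Supp T)=0$.

c) $T$ is locally a difference of two closed, weakly positive currents, and it is integer rectifiable.

In particular, the effective tropical cycles are exactly the closed, weakly positive currents with integral normal vectors and $\HH^{n-p+1}$-null support. A tropical cycle on $\R^{n}$ is finite if and only if it is a difference of two closed, weakly positive currents whose trace measures on $B(0,R)$ are $O(R^{n-p})$.
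\end{thm}

Nothing is assumed about the supports or the normal vectors of the two positive currents.

\begin{proof}
Assume a). Near a point, $T$ becomes positive when we add a large multiple of the affine hulls of its cells. A chain $c$ can be made transversal to the cells, and then $u(T,c)$ is a finite sum of vectors $\pm\lambda t$. This gives b), and also the necessity of the growth condition. Lemma \ref{lem:rect} shows that b) implies c).

Assume c). If $m=0$, then $T$ is a sum of integer point masses and everything is clear. Let $m\geq1$. We work in a small ball around a given point, which we take to be $0$. If $T=S_{1}-S_{2}$, then $S=S_{1}+S_{2}$ dominates $T$, so $|\lambda(z)|\leq\nu_{z}(S)$ is bounded. Since $\lambda t$ is a lattice vector, $|\lambda|\geq1$, and the tangent planes of $T$ belong to a finite set $\mathcal{P}$ of linear subspaces.

For $P\in\mathcal{P}$, let $A_{P}$ be the support of the part of $T$ with tangent plane $P$. The sets $A_{P}$ cover $\Supp T$. For $z\in\Supp T$ put
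\[
L(z)=\bigcap\{P\in\mathcal{P}:z\in A_{P}\}.
\]
The sets $A_{P}$ are closed, so almost all tangent planes near $z$ contain $L(z)$. By Lemma \ref{lem:invariance}, $T$ is invariant along $L(z)$ near $z$, and hence so is every $A_{P}$.

Call $z\in\Supp T$ \emph{critical} if $z\perp L(z)$. As $\mathcal{P}$ is finite, there is an $\eta>0$ such that a unit vector orthogonal to an intersection of members of $\mathcal{P}$ has distance at least $\eta$ from one of these members. So a critical point $z$ lies in some $A_{P}$ with $\dist(z,P)\geq\eta|z|$. On the other hand, Corollary \ref{cor:tilt} gives a $\rho>0$ such that $\dist(z,P)\leq\eta|z|/2$ on $A_{P}\cap B(0,\rho)$, for every $P$. Thus no point of $B(0,\rho)\setminus\{0\}$ is critical.

Now take $x\in A_{P}\cap B(0,\rho)$, and let $z$ be a point of $A_{P}\cap(x+P)$ nearest to the origin. Since $L(z)\subset P$, this set contains a neighbourhood of $z$ in $z+L(z)$. Therefore $z$ is critical. So $z=0$, which means that $x\in P$. We have shown that, near $0$, the support of $T$ lies in the finitely many rational planes of $\mathcal{P}$. Lemma \ref{lem:invariance} gives a).

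Suppose finally that $S$ is defined on $\R^{n}$ and has growth $O(R^{m})$. By \eqref{eq:mono} its Lelong numbers are bounded, so one finite set $\mathcal{P}$ serves everywhere. By Corollary \ref{cor:tilt} all critical points lie in a closed ball $B$. The nearest point argument gives $A_{P}\subset(A_{P}\cap B)+P$, and by a) this is a finite union of planes. Hence $T$ is finite.
\end{proof}

\begin{example}
Currents on $\R^{m+1}$ can be regarded as currents on $\R^{m+1}\times\R^{p-1}$, so the following two examples exist in every co-dimension.

Let $f=f(x_{1})$, where $f''$ is the characteristic function of $[0,1]$. Then $\dds f$ is an average of parallel tropical hyperplanes. On a chain whose boundary avoids the slab that they fill, all of them have the same normal vector. So $\dds f$ has integral normal vectors, and in b) it is not enough that $\HH^{m+1}$ be locally finite on the support.

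Next let $m\geq1$, $h=\max(0,1-\max_{i}|x_{i}|)$ and $f=\sum_{k}r_{k}h((x-z_{k})/r_{k})$. Choose the terms with disjoint supports converging to a point, and with $\sum r_{k}^{m}<\infty$. Then $\dds f$ is closed and integer rectifiable, its normal vectors are integral, and its support has finite $\HH^{m}$-measure. It is not polyhedral. Thus, in contrast to the complex setting \cite{HS}, positivity cannot be dropped altogether.
\end{example}

\subsection{Supports of small topological dimension}

A set with $\HH^{m+1}(A)=0$ has topological dimension at most $m$ \cite[Chapter VII]{HW}. It is natural to ask whether this weaker property suffices in Theorem \ref{thm:tropical}.

\begin{thm}\label{thm:topological}
If $p=1$ or $p=n$, the condition on the support in b) can be replaced by the condition that its topological dimension is at most $n-p$.

If $2\leq p\leq n-1$, there are convex functions $f_{1},\dots,f_{p}$ on $\R^{n}$ such that $T=\dds f_{1}\wedge\dots\wedge\dds f_{p}$ is non-zero, its support has topological dimension at most $n-p$, and all its normal vectors vanish. In particular $T$ is not polyhedral.
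\end{thm}

The example is built from a family of balls.

\begin{lem}\label{lem:balls}
There are open balls $B_{i}=B(c_{i},r_{i})$ in $\R^{3}$, of finite total volume, and elements $w_{i}\in\bigwedge^{2}\R^{3}$ such that:

1) no point lies in three of the balls;

2) $w_{j}-w_{i}=c_{i}\wedge c_{j}$ whenever $B_{i}$ meets $B_{j}$;

3) $W=\bigcup B_{i}$ meets every open ball $U$ with rational centre and radius in a non-empty connected set.
\end{lem}

\begin{proof}
List the rational balls so that each occurs infinitely often. At each stage we have a finite family satisfying 1) and 2). We add finitely many balls, of arbitrarily small total volume, so that 3) holds for the next ball $U$ in the list. If $U$ meets no ball of the family, we add a small ball inside $U$. Otherwise it is enough to join two components of $U\cap\bigcup B_{i}$ by a chain of new balls in $U$, and to repeat this.

A generic segment in $U$ between two components crosses the spheres transversally and one at a time. It therefore contains a segment $[a,b]$ with the following properties. Its interior avoids all the closed balls, $a$ lies only on $\partial B_{i}$, $b$ lies only on $\partial B_{j}$, and $B_{i}\cap U$ and $B_{j}\cap U$ belong to different components. We modify $[a,b]$, inside two small disjoint balls $D_{1},D_{2}$ centred on its interior, to get a simple polygonal arc $\gamma$ with
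\begin{equation}
c_{i}\wedge a+\int_{\gamma}x\wedge dx+b\wedge c_{j}=w_{j}-w_{i}.\label{eq:area}
\end{equation}
For a path with vertices $z_{s}$ the integral is $\sum z_{s}\wedge z_{s+1}$. Its derivative with respect to $z_{s}$ is $v\mapsto(z_{s-1}-z_{s+1})\wedge v$. In $D_{1}$ insert a simple zigzag for which two of the vectors $z_{s-1}-z_{s+1}$ are independent. The integral is then a submersion. So any change of it smaller than some $\eta>0$ can be achieved by a perturbation that keeps the zigzag simple. In $D_{2}$ insert a path which runs many times around a suitable small triangle, so that \eqref{eq:area} holds. Move its vertices into general position. This makes it simple at the cost of an error less than $\eta$, which we correct in $D_{1}$.

Put very small disjoint balls around the vertices of $\gamma$, including $a$ and $b$. Cover each of the remaining closed segments by much smaller balls, centred at equally spaced points which include its endpoints, with radius two thirds of the spacing. We get a chain from $B_{i}$ to $B_{j}$ in which a new ball meets only its two neighbours. Define the elements $w$ along the chain by 2), starting from $w_{i}$. By \eqref{eq:area} we arrive at $w_{j}$.
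\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:topological}]
If $p=n$, the support is totally disconnected and Lemma \ref{lem:rect} gives c). If $p=1$, the support is nowhere dense. By the $\dds$-lemma of \cite{Lagerberg}, we can write $T=\dds f$ on a ball, where $f=g_{1}-g_{2}$ with $g_{1},g_{2}$ convex. After subtracting a linear function, $\nabla f\in\Z^{n}$ off the support. The gradient of $f$ is continuous on the set where both $g_{i}$ are differentiable, and this set has full measure. So $\nabla f\in\Z^{n}$ almost everywhere. The derivative of an integer valued function of bounded variation is rectifiable with integer multiplicity, and again c) holds.

Let $2\leq p\leq n-1$. With the balls of Lemma \ref{lem:balls}, define affine functions $a_{i}$ and a convex function $f$ on $\R^{3}$ by
\[
a_{i}(x)=\tfrac{1}{2}\big(|x|^{2}+r_{i}^{2}-|x-c_{i}|^{2}\big),\qquad f=\max\big(\tfrac{1}{2}|x|^{2},\,\sup_{i}a_{i}\big).
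\]
Since $r_{i}\rightarrow0$, near a point $x\in W$ the function $f$ is the maximum of the one or two $a_{i}$ with $x\in B_{i}$. Hence $(\dds f)^{2}=0$ on $W$. At a point $x$ of $A=\R^{3}\setminus W$ we have $f(y)\geq f(x)+x\cdot(y-x)+|y-x|^{2}/2$ for all $y$. So the subgradient image of every neighbourhood of $x$ has positive volume. The Monge--Amp\`ere measure $(\dds f)^{3}$ therefore does not vanish near $x$, and neither does $(\dds f)^{2}$. Thus
\[
T=(\dds f)^{2}\wedge\dds\max(0,x_{4})\wedge\dots\wedge\dds\max(0,x_{p+1})
\]
has the support $A\times\{0\}\times\R^{m-1}$, which is not empty. By 3), the set $A$ has no interior and separates no connected open set. A closed subset of $\R^{3}$ with these properties has dimension at most one \cite{FP,Alexandroff}. So $\Supp T$ has dimension at most $m$.

Let $c$ be a $p$-chain whose boundary avoids $\Supp T$. For small $\delta$, the part of $\partial c$ where $|x_{4}|,\dots,|x_{p+1}|\leq\delta$ projects to a compact set $K\subset W$. Regularizing all the functions, we get smooth forms $T_{\epsilon}=(\dds f_{\epsilon})^{2}\wedge\theta_{\epsilon}$. They converge to $T$ \cite[Section 2]{Lagerberg} and vanish on a fixed neighbourhood of $\partial c$.

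Up to sign, the coefficients of the $d\xi_{k}\wedge d\xi_{l}$ in $(\dds f_{\epsilon})^{2}$ are the components of $d\alpha$, where $\alpha=\nabla f_{\epsilon}\wedge d\nabla f_{\epsilon}$ is a $1$-form with values in $\bigwedge^{2}\R^{3}$. Let $\psi_{i}$ be the regularization of the characteristic function of $\{f=a_{i}\}$. For small $\epsilon$, near any point of $K$ at most two of these are non-zero, say $\psi_{i}$ and $\psi_{j}$. They belong to intersecting balls, and $\psi_{i}+\psi_{j}=1$. Then $\nabla f_{\epsilon}=\psi_{i}c_{i}+\psi_{j}c_{j}$, and 2) gives
\[
\alpha=(c_{i}\wedge c_{j})\,d\psi_{j}=d\Big(\sum_{l}\psi_{l}w_{l}\Big).
\]
So $\alpha$ is exact near $K$, and $d\alpha$ has a primitive on $\R^{3}$ which vanishes near $K$. Its product with the closed form $\theta_{\epsilon}$ vanishes near $\partial c$. By Stokes' theorem $u(T_{\epsilon},c)=0$, and hence $u(T,c)=0$.
\end{proof}

\section{Tropical geometry without a lattice}

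The proof of Theorem \ref{thm:tropical} used the lattice to see that only finitely many tangent planes occur. We now give up all information about directions. Recall that a set of real numbers is \emph{well-ordered} if it contains no strictly decreasing infinite sequence. The positive integers form such a set, and so do the lengths of the non-zero vectors of a lattice.

\begin{thm}\label{thm:polyhedral}
A closed, weakly positive current $T$ is polyhedral if and only if every point of $\Omega$ has a neighbourhood $U$ with the following property: there is a well-ordered set $\Lambda\subset(0,\infty)$ such that $\nu_{x}(T)\in\Lambda$ for $|T|$-almost every $x\in U$.
\end{thm}

The condition is clearly necessary. For the converse we fix $\Lambda$, and replace it by the closure of the set of its finite sums. This set is still well-ordered, because a bounded sum has a bounded number of terms and every sequence in $\Lambda$ has a non-decreasing subsequence. In particular it is countable.

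A \emph{$\Lambda$-current} is a closed, weakly positive current $T$ with $\nu_{x}(T)\in\Lambda$ for $|T|$-almost every $x$. By semicontinuity, $\nu_{x}(T)\geq\min\Lambda$ on the whole support, which therefore has locally finite $\HH^{m}$-measure \cite[2.10.19]{Federer}. By Lemma \ref{lem:rect}, the $\Lambda$-currents are exactly the closed, rectifiable currents with multiplicities in $\Lambda$. We must show that they are polyhedral. This is clear when $m=0$. \emph{From now on $m\geq1$, and we assume the result in all dimensions less than $m$, for every $n$.}

\subsection{Limits and tangent cones}

A \emph{cylinder} of $T$ is a compact set $Z=D\times D'$ near which $T=\theta[P]$ for some $\theta>0$. Here $D$ is a ball in the affine $m$-plane $P$, and $D'$ is a ball centred at $0$ in the orthogonal complement. The second part of the next lemma is modelled on the use of discrete densities in \cite{AA}.

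\begin{lem}\label{lem:limits}
1) A sequence of $\Lambda$-currents with locally bounded trace measures has a weakly convergent subsequence. If $\Lambda$-currents $T_{k}$ converge to $T$, then $T$ is a $\Lambda$-current, and the supports converge locally in the Hausdorff sense.

2) Let $Z=D\times D'$ be a cylinder of the limit $T$, and let $t$ be the unit $m$-vector of $P$. For large $k$, the vector $u_{k}=u(T_{k},\{y\}\times D')$ is independent of $y\in D$, and
\[
\langle u_{k},t\rangle\leq\theta.
\]
If equality holds, then $T_{k}$ is invariant along $P$ in the interior of $Z$.
\end{lem}

\begin{proof}
The trace measure of a $\Lambda$-current bounds all its coefficients, which gives the subsequence. By semicontinuity, $\nu_{x}(T)\geq\min\Lambda$ at every limit of points $x_{k}\in\Supp T_{k}$. So the supports converge, and as above $T$ is rectifiable.

In the situation of 2), $\Supp T_{k}$ avoids $D\times\partial D'$ for large $k$. Hence $u_{k}$ is independent of $y$, and $u_{k}\rightarrow\theta t$. By \eqref{eq:slice}, for almost every $y$,
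\[
\langle u_{k},t\rangle=\sum_{x}\lambda_{k}(x)\,|\langle t_{k}(x),t\rangle|\leq\sum_{x}\lambda_{k}(x)=:s_{k}(y),
\]
the sums being over the points of $M_{k}\cap Z$ above $y$. By Corollary \ref{cor:tilt}, $|\langle t_{k},t\rangle|\rightarrow1$ uniformly. So the numbers $s_{k}(y)\in\Lambda$ tend to $\theta$, uniformly off a null set. It follows that $\theta\in\Lambda$. Since $\Lambda$ is well-ordered, it also follows that $s_{k}(y)\leq\theta$ for large $k$. If $\langle u_{k},t\rangle=\theta$, then $t_{k}=\pm t$ above almost every $y$. By the area formula this holds almost everywhere on $M_{k}\cap Z$, and Lemma \ref{lem:invariance} applies.

Finally, if $z$ is typical for $T$, then $(T_{k})_{z,r_{k}}\rightarrow\lambda(z)[P]$ when $r_{k}\rightarrow0$ slowly enough. By what we just proved, $\lambda(z)\in\Lambda$.
\end{proof}

\begin{lem}\label{lem:cone}
If $T$ is a $\Lambda$-current and $z\in\Omega$, then $T_{z,r}$ converges to a cone as $r\rightarrow0$.
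\end{lem}

\begin{proof}
Let $z=0$. By \eqref{eq:mono}, every subsequential limit $C$ is a $\Lambda$-current with $E_{C}(x)=0$. So it is a cone, by Lemma \ref{lem:invariance}. We show that $C$ is unique.

Let $h$ be convex, positively homogeneous of degree one, and smooth away from $0$. Let $\chi$ be a smooth decreasing function, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\chi_{r}=\chi(|x|/r)$ and
\[
F(T,r)=-\left\langle T,d\chi_{r}\wedge d^{\#}h\wedge(\dds|x|)^{m-1}\right\rangle =F(T_{0,r},1).
\]
Since $T$ is closed, for $s<r$ we have
\[
F(T,r)-F(T,s)=\left\langle T,(\chi_{r}-\chi_{s})\,\dds h\wedge(\dds|x|)^{m-1}\right\rangle \geq0.
\]
So $F(C,1)$ is the same for all limits $C$. The tangent planes of $C$ contain the radial direction, on which $\dds|x|$ vanishes. Therefore
\[
F(C,1)=-(m-1)!\int\chi'(|x|)\,h(x)\,|x|^{-m}\,\Theta_{C}.
\]
Every smooth function on the unit sphere is a difference of restrictions of such functions $h$. Hence the homogeneous measure $\Theta_{C}$ does not depend on the limit, and it determines the rectifiable current $C$.
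\end{proof}

We call this limit the \emph{tangent cone} of $T$ at $z$. Our aim is to show that $T$ coincides with it near $z$.

\subsection{Currents which differ from a cone only inside a tube}

Let $V\neq0$ be a linear subspace. Let $C\neq0$ be a polyhedral $\Lambda$-current on $\R^{n}$ which is a cone and is invariant along $V$. Thus $V\subset\Supp C$ and $\dim V\leq m$.

\begin{defn}\label{def:tubular}
A sequence of $\Lambda$-currents $T_{k}$ is \emph{tubular} for $(C,V)$ if there are $y_{k}\in V$ and $L_{k}\rightarrow\infty$ such that:

\emph{i)} $T_{k}$ is defined on the $L_{k}$-neighbourhood of the segment $[0,y_{k}]$, and the trace measures of unit balls are uniformly bounded;

\emph{ii)} $\Supp(T_{k}-C)$ lies in the tube $\{\dist(\cdot,V)\leq2\}$;

\emph{iii)} if $\dim V=m$, then $u(T_{k},c)=u(C,c)$ for the discs $c$ of radius $3$ orthogonal to $V$ and centred on $[0,y_{k}]$;

\emph{iv)} $(T_{k})_{y_{k},1}\rightarrow C$.
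\end{defn}

By ii), it suffices to check iii) for one disc. There is no bound on the lengths $|y_{k}|$. Nevertheless we shall see that the convergence in iv) passes to the other end of the segment.

\begin{lem}\label{lem:static}
Let $T_{k}$ be tubular, let $z_{k}\in[0,y_{k}]$, and suppose that $T_{k}'=(T_{k})_{z_{k},1}$ converges to $N$. Then $N$ is a finite polyhedral current, invariant along $V$. If $Z$ is a cylinder of $N$, then $T_{k}'$ is invariant along $V$ in the interior of $Z$ for all large $k$.
\end{lem}

\begin{proof}
The $\Lambda$-current $N$ equals $C$ outside the tube, and its mass on $B(0,R)$ is $O(R^{m})$ by i). Along a sequence $R\rightarrow\infty$, the currents $N_{0,R}$ converge to a $\Lambda$-current supported in $\Supp C$. The tangent planes of this limit contain $V$. By Corollary \ref{cor:tilt}, for $v\in V$ the essential supremum of $|v\wedge t|$ over the part of $N$ in $B(0,R)$ tends to zero. So it is zero, and $N$ is invariant along $V$. Thus $N$ is the product of $V$ and a $\Lambda$-current on $V^{\perp}$ of dimension $m-\dim V$. By the induction hypothesis the latter is polyhedral. It is finite, because it agrees with a polyhedral cone outside a compact set.

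Let $Q$ be the cube in $V^{\perp}$ with centre $0$ and side $6$. Take a hyperplane arrangement in $V^{\perp}$ as in Lemma \ref{lem:invariance} which includes the hyperplanes bounding $Q$. We can then write $N=\sum\theta_{\sigma}[\sigma]$, with cells $\sigma=V\times\sigma'$ and $\theta_{\sigma}>0$. Orient $\sigma$ by $t_{\sigma}=t_{V}\wedge t_{\sigma'}$, choose a small disc $c_{\sigma}$ which crosses it orthogonally and positively, and put
\[
\delta_{\sigma}=u(T_{k}',c_{\sigma})-u(N,c_{\sigma})=u(T_{k}',c_{\sigma})-\theta_{\sigma}t_{\sigma}.
\]
By ii), $\delta_{\sigma}=0$ unless $\sigma'\subset Q$. We claim that, for large $k$,
\begin{equation}
\sum_{\sigma'\subset Q}Vol(\sigma')\,\langle\delta_{\sigma},t_{\sigma}\rangle=0.\label{eq:calibration}
\end{equation}

If $\dim V=m$, the $\sigma'$ are points, of volume one, and $t_{\sigma}=t_{V}$. By iii), both $\sum u(T_{k}',c_{\sigma})$ and its limit $\sum u(N,c_{\sigma})$ equal $u(C,c)$, which gives the claim.

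If $\dim V<m$, consider a small $p$-sphere around an $(m-1)$-dimensional cell $\tau$, in a plane orthogonal to $\tau$. It is a boundary, so the normal vectors of $T_{k}'$ and $N$ on it vanish. For large $k$ it meets their supports only in small caps, one for each $\sigma$ adjacent to $\tau$. So the signed sum of these $\delta_{\sigma}$ is zero. This says that $\sum\sigma'\otimes\delta_{\sigma}$ is a compactly supported cycle in $V^{\perp}$, with coefficients in $\bigwedge^{m}\R^{n}$. Its dimension is positive, so it annihilates constant forms, which are exact. Hence $\sum Vol(\sigma')\,t_{\sigma'}\otimes\delta_{\sigma}=0$. Multiplying the first factor by $t_{V}$ and taking the trace, we obtain \eqref{eq:calibration}.

By Lemma \ref{lem:limits}, no term of \eqref{eq:calibration} is positive when $k$ is large. So all terms vanish. A generic fibre of $Z$ can be deformed to one of the discs $c_{\sigma}$ with its boundary avoiding $\Supp N$, and hence avoiding $\Supp T_{k}'$ for large $k$. Thus we are in the case of equality of Lemma \ref{lem:limits}.
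\end{proof}

So the cells of a limit do not move as we slide along $V$. New cells could still emerge from the lower-dimensional faces, and we exclude this by a countability argument.

\begin{lem}\label{lem:converge}
If $T_{k}$ is tubular for $(C,V)$, then $T_{k}\rightarrow C$.
\end{lem}

\begin{proof}
Fix an open ball $B$ centred at $0$. The currents $\gamma_{k}(s)=(T_{k})_{sy_{k},1}|_{B}$, $0\leq s\leq1$, form continuous paths in a set of currents on $B$ of bounded mass. This set is compact and metrizable in the weak topology. Since $\gamma_{k}(1)\rightarrow C$, it suffices to show that the diameters of the paths tend to zero.

By a \emph{limit set} we mean a Hausdorff limit, along a subsequence, of sets $\gamma_{k}(I_{k})$, where the $I_{k}$ are closed intervals. We require a limit set to have more than one point. It is compact and connected, hence uncountable. We have to show that no limit set exists.

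Each element $N$ of a limit set is the restriction to $B$ of a current as in Lemma \ref{lem:static}. Let $H(N)$ be the finite set of affine planes of the cylinders of $N$ in $B$. We claim that \emph{if $N$ belongs to a limit set $\mathcal{K}$, then there is a limit set $\mathcal{K}'\subset\mathcal{K}$ such that $H(N')\supset H(N)$ for all $N'\in\mathcal{K}'$.}

Choose a cylinder $Z_{P}\subset B$ of $N$ for each $P\in H(N)$. There is an $\eta>0$ such that, for large $k$, every $\gamma_{k}(s)$ within distance $\eta$ of $N$ is invariant along $V$ in the interior of every $Z_{P}$. Otherwise, a sequence of exceptions converging to $N$ would have a subsequence converging on all of $\R^{n}$, in contradiction to Lemma \ref{lem:static}. We may take $\eta$ less than a third of the diameter of $\mathcal{K}$.

Choose $s_{k}\in I_{k}$ with $\gamma_{k}(s_{k})\rightarrow N$. Let $I_{k}'\subset I_{k}$ be the largest interval containing $s_{k}$ on which $\gamma_{k}$ has distance at most $\eta$ from $N$. The distance $\eta$ is attained on $I_{k}'$, so a subsequence of the sets $\gamma_{k}(I_{k}')$ converges to a limit set $\mathcal{K}'\subset\mathcal{K}$. Since $\frac{d}{ds}\gamma_{k}=\partial_{y_{k}}\gamma_{k}$ and $y_{k}\in V$, the restriction of $\gamma_{k}(s)$ to the interior of $Z_{P}$ is constant on $I_{k}'$. Hence every $N'\in\mathcal{K}'$ agrees with $N$ there, and the claim follows.

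By Lemma \ref{lem:invariance}, only countably many $\Lambda$-currents on $B$ are supported in a given finite union of planes. So, for any finite set $H$ of planes, every limit set contains an $N$ with $H(N)\not\subset H$. If a limit set existed, the claim would give limit sets $\mathcal{K}_{1}\supset\mathcal{K}_{2}\supset\cdots$ and finite sets $H_{1}\subsetneq H_{2}\subsetneq\cdots$ with $H(N)\supset H_{i}$ for all $N\in\mathcal{K}_{i}$. By compactness there would be an $N\in\bigcap\mathcal{K}_{i}$. Then $H(N)$ would be infinite, which is impossible.
\end{proof}

To pass from weak convergence to equality, we need a way of choosing scales. Let $\pi$ be the orthogonal projection onto a subspace $V$. Let $F$ be a compact set, let $a\in F\setminus V$, $b\in V$ and $L\geq2$, and put $I=[\pi a,b]$. Let $x\in F$ maximize $\dist(\cdot,V)-\dist(\cdot,I)/L$, and put $r=\dist(x,V)$. Then
\begin{equation}
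\dist(x,I)<Lr,\qquad\dist(z,V)\leq r+\frac{1}{L}\dist(z,[\pi x,b])\quad\text{for }z\in F.\label{eq:pick}
\end{equation}
The first inequality holds because the function is positive at $a$. The second holds because every point of $[\pi x,b]$ is within $\dist(x,I)$ of $I$. In particular, $\dist(z,V)\leq2r$ if $z\in F$ is within $Lr$ of $[\pi x,b]$, and also if $\pi z\in[\pi x,b]$.

If a polyhedral cone $C$ is written by means of an arrangement of linear hyperplanes, and $\tau\subset\Supp C$ is a relatively open cell, we denote by $C_{\tau}$ the tangent cone of $C$ at the points of $\tau$. It is invariant along the linear span of $\tau$, and it agrees with $C$ near $\tau$.

\begin{prop}\label{pro:tube}
If $T_{k}$ is tubular for $(C,V)$, then every accumulation point of a sequence $x_{k}\in\Supp(T_{k}-C)$ lies in $V$.
\end{prop}

\begin{proof}
We use descending induction on $\dim V$. Put $F_{k}=\Supp(T_{k}-C)$, and let $\Sigma$ be the set of limits of points $x_{k}\in F_{k}$ along subsequences. By Lemmas \ref{lem:converge} and \ref{lem:limits}, $\Sigma\subset\Supp C$. This settles the case $\dim V=m$, where $\Supp C=V$.

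Suppose that $\Sigma\not\subset V$. Write $C$ by means of an arrangement of hyperplanes whose intersection is $V$. Let $\tau$ be a relatively open cell of maximal dimension which meets $\Sigma$. Its span $V'$ is strictly larger than $V$. Take $a\in\tau\cap\Sigma$, and let $b$ be a positive multiple of $a$ outside the tube. Let $\Gamma_{\delta}$ be the open $\delta$-neighbourhood of $[a,b]\subset\tau$. For small $\delta$, the set $\overline{\Gamma}_{2\delta}$ meets only cells whose closure contains $\tau$. Then $C=C_{\tau}$ on it, and by the choice of $\tau$,
\[
\epsilon_{k}=\sup\{\dist(x,V'):x\in F_{k}\cap\overline{\Gamma}_{2\delta}\}\rightarrow0.
\]

Pass to a subsequence along which $F_{k}$ meets $\Gamma_{\delta}$. There are then points $a_{k}\in(F_{k}\cap\Gamma_{\delta})\setminus V'$. Indeed, suppose that $F_{k}\cap\Gamma_{\delta}\subset V'$. On $\Gamma_{\delta}$, the current $T_{k}-C$ is then zero if $\dim V'<m$, and a constant multiple of $[V']$ if $\dim V'=m$. The constant is zero, since $T_{k}=C$ near $b$. In both cases $F_{k}$ would not meet $\Gamma_{\delta}$.

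Choose $L_{k}\rightarrow\infty$ with $L_{k}\epsilon_{k}\rightarrow0$. Apply \eqref{eq:pick} to $V'$, $F_{k}\cap\overline{\Gamma}_{2\delta}$, $a_{k}$, $b$ and $L_{k}$. We get points $x_{k}$ and scales $r_{k}\leq\epsilon_{k}$. For large $k$, the $L_{k}r_{k}$-neighbourhood of $[\pi x_{k},b]$ lies in $\Gamma_{2\delta}$. The currents $(T_{k})_{\pi x_{k},r_{k}}$ are therefore tubular for $(C_{\tau},V')$, with end points $(b-\pi x_{k})/r_{k}$. Here i) follows from monotonicity and ii) from \eqref{eq:pick}, while iii) and iv) hold because $T_{k}=C$ in a fixed neighbourhood of $b$. But the support of their difference from $C_{\tau}$ contains the unit vector $(x_{k}-\pi x_{k})/r_{k}$, which is orthogonal to $V'$. This contradicts the proposition for $V'$.
\end{proof}

\subsection{The polyhedral structure}

\begin{proof}[Proof of Theorem \ref{thm:polyhedral}]
Let $T$ be a $\Lambda$-current, let $0\in\Supp T$, and let $C$ be the tangent cone of $T$ at $0$.

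\emph{Step 1: if $C$ is polyhedral, then $T=C$ near $0$.} Suppose not. Points carry no mass, so $F=\Supp(T-C)$ accumulates at $0$. The set $\Sigma$ of limits of $x/|x|$, as $x\rightarrow0$ in $F$, is contained in $\Supp C$. Let $\tau$ be a relatively open cell of $C$ of maximal dimension which meets $\Sigma$. Let $v\in\tau\cap\Sigma$, and let $V$ be the span of $\tau$. This time put
\[
\Gamma_{\delta}=\{x\neq0:\big|x/|x|-v\big|<\delta\}.
\]
For small $\delta$ we have $C=C_{\tau}$ on $\Gamma_{2\delta}$, and
\begin{equation}
\dist(x,V)=o(|x|)\quad\text{as }x\rightarrow0\text{ in }F\cap\overline{\Gamma}_{2\delta}.\label{eq:thin}
\end{equation}

If $\dim V=m$, let $c$ be the disc of radius $\delta/4$ centred at $v$ and orthogonal to $V$. By \eqref{eq:thin}, the vector $u(T,sc)=u(T_{0,s},c)$ is defined for all small $s$. So it is independent of $s$, and by Lemma \ref{lem:cone}
\begin{equation}
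u(T,sc)=u(C,c).\label{eq:sameperiod}
\end{equation}

There are points $a_{k}\rightarrow0$ in $(F\cap\Gamma_{\delta})\setminus V$. Otherwise $T-C$ would be supported in $V$ on the part of $\Gamma_{\delta}$ near $0$. As in the previous proof it would vanish there, where we now use \eqref{eq:sameperiod} if $\dim V=m$. This is impossible, since $v\in\Sigma$.

Put $F_{k}=F\cap\overline{\Gamma}_{2\delta}\cap\overline{B}(0,2|a_{k}|)$. Let $\epsilon_{k}$ be the supremum of $\dist(x,V)/|x|$ on $F_{k}\setminus\{0\}$, so that $\epsilon_{k}\rightarrow0$. Let $L_{k}\rightarrow\infty$ so slowly that $L_{k}^{2}\epsilon_{k}\rightarrow0$, and that
\begin{equation}
(T_{0,r}-C)_{z,1}\rightarrow0\quad\text{uniformly for }r\leq2|a_{k}|,\ |z|\leq L_{k}^{2}.\label{eq:slow}
\end{equation}
This is possible by Lemma \ref{lem:cone}. Apply \eqref{eq:pick} to $V$, $F_{k}$, $a_{k}$, $b=0$ and $L_{k}$. We get points $x_{k}$ and scales $r_{k}\leq\epsilon_{k}|x_{k}|$, with $\dist(x_{k},[0,\pi a_{k}])=o(|x_{k}|)$. So $|x_{k}|\leq(1+o(1))|a_{k}|$, and the direction of $\pi x_{k}$ is within $\delta+o(1)$ of $v$. Let $b_{k}$ be the point of $[0,\pi x_{k}]$ with $|b_{k}|=L_{k}^{2}r_{k}$. For large $k$, the $L_{k}r_{k}$-neighbourhood of $[\pi x_{k},b_{k}]$ lies in $\Gamma_{2\delta}\cap B(0,2|a_{k}|)$.

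We check that the currents $T_{\pi x_{k},r_{k}}$ are tubular for $(C_{\tau},V)$, with end points $(b_{k}-\pi x_{k})/r_{k}$. Condition i) follows from monotonicity, ii) from \eqref{eq:pick}, and iv) from \eqref{eq:slow} with $r=r_{k}$ and $z=b_{k}/r_{k}$. For iii), consider the orthogonal disc of radius $3r_{k}$ centred at $\pi x_{k}$. By \eqref{eq:pick} it can be enlarged to radius $\delta|\pi x_{k}|/4$, and by \eqref{eq:thin} it can then be moved to $|\pi x_{k}|c$, without its boundary meeting $\Supp T$. So iii) follows from \eqref{eq:sameperiod}. The unit vectors $(x_{k}-\pi x_{k})/r_{k}$ now contradict Proposition \ref{pro:tube}.

\emph{Step 2: $C$ is polyhedral.} Let $x\neq0$ be a point of $\Supp C$, and let $C'$ be the tangent cone of $C$ at $x$. Since $C$ is a cone, $E_{C_{x,r}}(w)=0$ for the vector field $w(y)=x+ry$. In the limit, $E_{C'}(x)=0$ for the constant vector $x$. So $C'$ is the product of a line and a $\Lambda$-current of dimension $m-1$, and it is polyhedral by the induction hypothesis. By Step 1, $C$ is polyhedral near $x$. The planes of its cells pass through $0$, and the unit sphere is compact. Hence $\Supp C$ lies in finitely many linear $m$-planes, and Lemma \ref{lem:invariance} completes the proof.
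\end{proof}

\begin{rem}
In the complex setting a positive lower bound for the Lelong numbers is enough \cite{HK}. Here it is not, as the next example shows; compare \cite{AA}. The theorem allows the multiplicities to accumulate from below, and the example shows that they cannot be allowed to accumulate from above.
\end{rem}

\begin{example}
In $\R^{2}$ put $a=(-2,0)$, $b=(2,0)$ and $c_{k}=((-1)^{k},4^{-k})$. Then $c_{k+1}$ is an interior point of the triangle with vertices $a,b,c_{k}$. Let $f_{0}=\max(a\cdot x,b\cdot x,c_{0}\cdot x)$. Suppose that the pieces of $f_{k}$ with gradients $a,b,c_{k}$ meet at a trivalent vertex $v_{k}$. For small $\eta_{k}>0$, the function
\[
f_{k+1}=\max\big(f_{k},\ f_{k}(v_{k})+c_{k+1}\cdot(x-v_{k})+\eta_{k}\big)
\]
differs from $f_{k}$ only on a small triangle around $v_{k}$. One vertex of this triangle serves as $v_{k+1}$. If the $\eta_{k}$ decrease fast enough, the $f_{k}$ converge to a convex function $f$, and $\dds f$ is polyhedral except at $\lim v_{k}$, where infinitely many edges accumulate. Its multiplicities are $|a-b|=4$ and the numbers $|c_{k}-a|$, $|c_{k}-b|$ and $|c_{k}-c_{k+1}|$. These numbers can be arranged in three sequences, decreasing to $1$, $2$ and $3$. Products with linear spaces and linear embeddings give such examples whenever $1\leq p\leq n-1$.
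\end{example}

\end{document}
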